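\documentclass[12pt,reqno]{amsproc}
\usepackage[margin=.85in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{lemma*}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ball}{\mathbb{B}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\jet}{\mathsf{j}}
\newcommand{\HG}{\mathbf{H}}
\newcommand{\Con}{\mathbf{Con}}
\newcommand{\Crit}{\mathbf{Crit}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\ip}[2]{\left\langle#1,#2\right\rangle}
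\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\cov}{cov}

\title{Inferring the Conley Index from Linearly Many Evaluations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Morse index of a nondegenerate critical point in dimension $m$ can be read off from $m$ nearby gradients. We show that the Conley index of any critical point occurring in a generic $p$-parameter family of smooth functions can be inferred from $m+p$ adaptively chosen evaluations of the function and its gradient. Neither the family nor the type of singularity needs to be known, and the output is an explicit semi-algebraic index pair. Over the class of critical points to which our theorem applies, this count is optimal within a factor of nine for $p\le m^3/3$, whereas a sample chosen in advance must contain at least $\binom{m+\lfloor p/2\rfloor}{\lfloor p/2\rfloor+1}$ points. We also treat noisy evaluations and arbitrary isolated critical sets.
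\end{abstract}

\maketitle

\section*{Introduction}

A nondegenerate critical point gives up its topology cheaply. Suppose that a smooth function $f$ of $m$ variables has such a point at the origin, and that we may ask for the value and gradient of $f$ wherever we please. One evaluation a short distance along each coordinate axis gives an approximation to the Hessian, and counting its negative eigenvalues gives the Morse index. So $m$ evaluations reveal how the sublevel sets of $f$ change at this point \cite{milnor}.

This recipe fails as soon as $f$ depends on parameters. Degenerate critical points then become unavoidable, and they are the points of greatest interest, since bifurcations happen there. Their topology may depend on derivatives of high order, which are very numerous. With more than a handful of parameters there is not even a finite list of normal forms against which to compare $f$.

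\subsection*{The Conley Index} The invariant which survives degeneracy is due to Conley \cite{conley}. One encloses the critical point in a compact set $N$, and marks a subset $N_-$ through which the gradient flow leaves. Under suitable axioms $(N,N_-)$ is called an \emph{index pair}. The pointed homotopy type of $N/N_-$ is independent of the pair, and is called the {\bf Conley index}. For a nondegenerate point it is a sphere whose dimension is the Morse index. In general it can be far more complicated, and its zeroth homology already decides whether the point is a local minimum.

\subsection*{Topological Inference} Yim and Nanda \cite{yn} showed that the homological Conley index of an isolated critical set can be recovered from finitely many local evaluations. They construct an index pair of positive reach, and then sample it in the manner of Niyogi, Smale and Weinberger \cite{nsw}. The sample has to be dense in an $m$-dimensional set, so its size grows exponentially with $m$ even in the nondegenerate case. The dimension of the phase space remains a recognised obstacle to computing Conley indices from data \cite{latent}.

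Singularity theory suggests an alternative, which is to estimate a sufficiently long Taylor polynomial \cite{kuiper,kuo}. In a generic family with $p$ parameters one must go up to degree $p+2$, and this involves $\binom{m+p+2}{m}$ coefficients. Both approaches are very far from the $m$ evaluations of Morse theory. How many evaluations does the Conley index really require?

\subsection*{This Paper} We show that each parameter costs at most one additional evaluation. The argument has three steps:
\begin{enumerate}
\item we build an index pair for the flow of $f$ out of any function which approximates $f$ with error small \emph{relative to} $\norm{\nabla f}$;
\item we show that, near a critical point of a generic family, very few linearly independent errors are large in this relative sense; and
\item we eliminate those errors one at a time, without knowing beforehand what they are.
\end{enumerate}

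The second step is measured by an integer. For a critical point $z$ of $f$, consider the smooth germs which vanish to second order at $z$, modulo those bounded by a multiple of $\norm{x-z}\norm{\nabla_xf}$. We call the dimension of this quotient the {\bf defect} $\kappa(f,z)$. It vanishes exactly when $z$ is nondegenerate, and it is finite at every isolated critical point of an analytic function. The following statement collects Theorems \ref{thm:linear}, \ref{thm:noisy} and \ref{thm:lower}.

\begin{theorem*}[A]
Consider the critical points of defect at most $p$ of smooth functions in $m$ variables.
\begin{enumerate}
\item There is a procedure, depending only on $m$, $p$ and a scale $\rho$, with the following property. Given such a point and its critical value, for all sufficiently small $\rho$ it makes at most $m+p$ evaluations and returns a semi-algebraic index pair for the point.
\item If the point is only known to within $\rho/2$, the critical value is unknown, and evaluations carry errors of size $\rho^{p+4}$, then $m+2(p+2)^2$ evaluations suffice.
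\item Every procedure which recovers the Conley index of each such point as $\rho\to0$, even a randomised one, needs at least $m$ evaluations. For $p\le m^3/3$ it needs at least $(m+p)/9$.
\item If its sample points are chosen in advance, then it needs at least $\binom{m+\lfloor p/2\rfloor}{\lfloor p/2\rfloor+1}$ evaluations.
\end{enumerate}
\end{theorem*}

For example, when $m=100$ and $p=10$ we use $110$ evaluations, whereas a sample drawn from any distribution fixed in advance must have more than $10^9$ points. The link with parameters is supplied by the next result, which is Lemma \ref{lem:generic} below.

\begin{lemma*}[B]
For a generic $p$-parameter family of smooth functions on a manifold, the defects of the critical points of any one member add up to at most $p$.
\end{lemma*}

Thus, if a member of a generic family has $s$ critical points, all of their Conley indices can be inferred from $ms+p$ evaluations. The Milnor number could not play this role, because it can be exponentially large in $\sqrt p$.

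Our sampling rule also applies to the arbitrary isolated critical sets of \cite{yn}. In that setting Theorem \ref{thm:sets} replaces the cover of an $m$-dimensional neighbourhood by a cover of a set whose dimension is the largest corank of the Hessian.

Three qualifications are in order. We count evaluations, and make no claim about running time. How small $\rho$ must be depends on $f$, as it already does for finite differences at a nondegenerate point. Finally, part (1) of Theorem (A) evaluates $f$ at extremely small distances from the critical point; part (2) avoids this by working at a single scale.

\subsection*{Related Work} Our index pair is a two-sided variant of the one in \cite{yn}, which descends from \cite{milnor,gm}. Comparing perturbations with $\norm{\nabla f}$ is the idea behind the Kuiper--Kuo theorem \cite{kuiper,kuo}. The ideal defining the defect is a smooth version of Gaffney's real integral closure \cite{gaffney}. Lemma \ref{lem:bertini}, on which Lemma (B) rests, is a real form of Teissier's idealistic Bertini theorem \cite{teissier}. It also follows from the $w_f$-stratifications of Kurdyka and Parusi\'nski \cite{kp}, and we include a short proof for completeness.

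Sampling where two plausible models disagree is a principle of Cohn, Atlas and Ladner \cite{cal}. The determinant estimate in Lemma \ref{lem:det} is standard in sequential learning, and our use of it follows the eluder dimension of Russo and Van Roy \cite{rv}. Adaptive sampling has been used for the homology of decision boundaries in \cite{active}, and Conley indices have been inferred from Gaussian process surrogates in \cite{batko}; the guarantees in both cases rest on covering a region finely. Sontag \cite{sontag} identifies the members of a \emph{known} analytic family with $p$ parameters from $2p+1$ experiments. For us the family is unknown, and $f$ ranges over an infinite-dimensional class.

\subsection*{Outline} Section \ref{sec:prelim} fixes terminology, and Section \ref{sec:pairs} constructs our index pairs. Lemma (B) is proved in Section \ref{sec:geometry}. The sampling procedures are analysed in Section \ref{sec:inference}, and the lower bounds follow in Section \ref{sec:lower}. Two auxiliary facts are deferred to Section \ref{sec:tech}.

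\section{Conley Index Preliminaries}\label{sec:prelim}

We refer to \cite{conley} for the material in this section. Let $M$ be an $m$-dimensional Riemannian manifold and $f:M\to\R$ a smooth function with critical set $\Crit(f)$. Orbits are always those of $-\nabla f$. A compact set is an \emph{isolating neighbourhood} of $S$ if $S$ is its largest invariant subset and lies in its interior.

\begin{definition}\label{def:pair}
Compact sets $N_-\subset N$ form an {\bf index pair} for $S$ if:
\begin{enumerate}[label={\bfseries(IP\arabic*)}]
\item the closure of $N\setminus N_-$ is an isolating neighbourhood of $S$;
\item a forward orbit segment which starts in $N_-$ and stays in $N$ also stays in $N_-$;
\item a forward orbit which starts in $N$ cannot leave $N$ without first meeting $N_-$.
\end{enumerate}
\end{definition}

The pointed homotopy type of $N/N_-$ depends only on $S$ and the flow, and we write $\Con_\bullet(S)$ for its reduced homology. A semi-algebraic pair can be triangulated effectively, and for such a pair $\Con_\bullet(S)\cong\HG_\bullet(N,N_-)$.

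An \emph{isolated critical set} is a nonempty compact connected set $S\subset\Crit(f)$ having a neighbourhood with no other critical points. By Sard's theorem $f$ is constant on $S$. If $K$ is compact and $K\cap\Crit(f)=S$, then $S$ is the largest invariant subset of $K$. Indeed, both limit sets of a full orbit in $K$ lie in $S$, so $f$ is constant along that orbit.

The Conley index of an isolated critical point does not depend on the metric, since interpolating between two metrics is a continuation. When $S$ is a point we therefore work in a chart, with the Euclidean metric, and place $S$ at $0\in\R^m$.

An {\bf evaluation} of $f$ at $x$ returns the pair
\[
\jet f(x):=\bigl(f(x),\nabla_xf\bigr),
\]
which we measure in the Euclidean norm. We write $\Ball_\rho(a)$ for the closed ball of radius $\rho$ about $a$. The letter $C$ denotes positive constants which may change from line to line. They may depend on $f$, $m$ and $p$, but never on $\rho$ or on the sample.

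\section{Constructing Index Pairs from Surrogates}\label{sec:pairs}

Fix an isolated critical set $S$, an open neighbourhood $\Omega$ of $S$, and a tolerance $\eta>0$. Our index pair is built from two functions on $\Omega$.

\begin{definition}\label{def:cutoff}
A $C^1$ function $q:\Omega\to\R$ is an {\bf $\eta$-cutoff} for $S$ if the set $K=\{q\ge0\}$ is compact, $K\cap\Crit(f)=S$, and:
\begin{enumerate}[label={\bfseries(Q\arabic*)}]
\item $\norm{\nabla q}\le\frac12\norm{\nabla f}$ on $K$;
\item $q(x)>\abs{f(x)-f(x')}+\eta$ for all $x,x'$ in $K_\eta:=K\cap\{\norm{\nabla f}\le\eta\}$.
\end{enumerate}
\end{definition}

Cutoffs exist with $K$ as close to $S$ as desired. Take a smooth function which equals $1$ near $S$ and is negative outside a small neighbourhood of $S$. Multiplying it by a small positive constant gives (Q1), and then (Q2) holds for all small $\eta$.

\begin{definition}\label{def:surrogate}
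A $C^1$ function $h:\Omega\to\R$ is an {\bf $\eta$-surrogate} for $f$ on $K$ if
\begin{equation}\label{eq:surrogate}
\norm{\jet h(x)-\jet f(x)}\le\tfrac14\bigl(\norm{\nabla_xf}+\eta\bigr)\qquad\text{for all }x\in K.
\end{equation}
\end{definition}

A surrogate may be very inaccurate where $f$ is steep, and all of our savings come from this freedom. Given $q$ and $h$, choose a point $y\in K$ which minimises $\norm{\nabla h}$, and set
\begin{equation}\label{eq:pair}
\cN=\{x\in K:\abs{h(x)-h(y)}\le q(x)\},\qquad
\cN_-=\{x\in K:h(x)-h(y)=-q(x)\}.
\end{equation}
The function $f$ does not appear in these formulas.

\begin{theorem}\label{thm:pair}
If $q$ is an $\eta$-cutoff for $S$ and $h$ is an $\eta$-surrogate for $f$ on $K$, then $(\cN,\cN_-)$ is an index pair for $S$ under the flow of $-\nabla f$.
\end{theorem}

\begin{proof}
By \eqref{eq:surrogate} we have $\norm{\nabla h}\le\eta/4$ on $S$, and hence at $y$. Therefore $\norm{\nabla_yf}\le\eta/4+(\norm{\nabla_yf}+\eta)/4$, which gives $y\in K_\eta$. Put $u=h-h(y)$. Since $\abs{h-f}\le\eta/2$ on $K_\eta$, condition (Q2) yields
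\begin{equation}\label{eq:inside}
\abs{u(x)}\le\abs{f(x)-f(y)}+\eta<q(x)\qquad\text{for all }x\in K_\eta.
\end{equation}
In particular $S$ lies in the open subset $\{\abs u<q\}$ of $\cN\setminus\cN_-$. As $S$ is the largest invariant subset of $K$, this proves (IP1).

Now consider a point where $\abs u=q$. By \eqref{eq:inside} we have $\norm{\nabla f}>\eta$ there, so $\norm{\nabla u-\nabla f}<\frac12\norm{\nabla f}$. Together with (Q1) this gives
\[
\ip{\nabla(u\pm q)}{\nabla f}>\tfrac12\norm{\nabla f}^2-\norm{\nabla q}\norm{\nabla f}\ge0 .
\]
So both $u+q$ and $u-q$ have negative derivative along the flow at this point. Since $\cN=\{u-q\le0\le u+q\}$, an orbit starting in $\cN_-$ leaves $\cN$ immediately, which proves (IP2). For the same reason, an orbit starting in $\cN\setminus\cN_-$ remains in $\cN$ for a positive time. An orbit therefore lies in $\cN_-$ at its first exit time, which proves (IP3).
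\end{proof}

\section{The Geometry of Generic Critical Points}\label{sec:geometry}

Let $\cE$ be the ring of smooth germs at $0\in\R^m$, with maximal ideal $\mm$. Recall that $\mm^k$ consists of the germs which are $O(\norm x^k)$, and is generated by the monomials of degree $k$.

\begin{definition}\label{def:defect}
For $f\in\cE$ with a critical point at $0$, consider the ideal
\[
I(f)=\bigl\{g\in\cE:\ g(x)=O\bigl(\norm x\norm{\nabla_xf}\bigr)\text{ as }x\to0\bigr\}\subset\mm^2 .
\]
The {\bf defect} of the critical point is $\kappa(f)=\dim_\R\mm^2/I(f)$.
\end{definition}

This number does not depend on the coordinates, so $\kappa(f,z)$ is defined for a critical point $z$ on any manifold.

\begin{example}\label{ex:defect}
For $f=x_1^{p+2}\pm x_2^2\pm\dots\pm x_m^2$, the quotient $\mm^2/I(f)$ has basis $x_1^2,\dots,x_1^{p+1}$, so $\kappa(f)=p$. An isolated critical point of an analytic function has finite defect by the \L ojasiewicz inequality. In general $I(f)$ contains $\mm$ times the Jacobian ideal, so $\kappa(f)\le\mu-1$, where $\mu$ is the Milnor number. The gap can be large: a generic cubic form has $\mu=2^m$, while $I(f)=\mm^3$ and $\kappa(f)=m(m+1)/2$.
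\end{example}

The goal of this section is the following precise form of Lemma (B).

\begin{lemma}\label{lem:generic}
Let $\Theta$ be a $p$-dimensional manifold. There is a residual set of $F\in C^\infty(\Theta\times M)$, in the Whitney topology, for which every member $F_t=F(t,\cdot)$ satisfies
\[
\sum_{z\in\Crit(F_t)}\kappa(F_t,z)\le p .
\]
\end{lemma}

The bound is sharp, because the first germ in Example \ref{ex:defect} occurs stably in $p$-parameter families.

\subsection{Consequences of Finite Defect}

\begin{lemma}\label{lem:basic}
We have $\kappa(f)\le p$ if and only if $\dim\mm^2/(I(f)+\mm^{p+3})\le p$. In this case:
\begin{enumerate}[label={\textup{(\roman*)}}]
\item $\mm^{p+2}\subset I(f)$, and $\norm x^{p+1}\le C\norm{\nabla_xf}$ near $0$;
\item if $f'-f\in\mm^{p+3}$, then $\norm{\nabla f'}/\norm{\nabla f}\to1$ at $0$, and $I(f')=I(f)$;
\item $\abs{f(x)-f(0)}\le C\norm x\norm{\nabla_xf}$ near $0$;
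\item the corank $c$ of the Hessian at $0$ satisfies $c(c+1)/2\le\kappa(f)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $I=I(f)$. One implication is trivial, so suppose that $\dim\mm^2/(I+\mm^{p+3})\le p$. The chain $\mm^2=I+\mm^2\supset\dots\supset I+\mm^{p+3}$ has $p+1$ inclusions, and one of them must be an equality. Thus $\mm^k\subset I+\mm^{k+1}$ for some $k\le p+2$, and Nakayama's lemma gives $\mm^k\subset I$. This proves the equivalence and the inclusion in (i). Applying that inclusion to the germs $x_i^{p+2}$ gives the inequality in (i), and (ii) follows at once.

Assertion (iii) for analytic germs is the Bochnak--\L ojasiewicz inequality \cite{bl}. It passes from the Taylor polynomial of degree $p+2$ to $f$ by (i) and (ii). For (iv), note that $\nabla_xf=O(\norm x^2)$ on the kernel of the Hessian, so every element of $I$ is $O(\norm x^3)$ there. Hence $\mm^2/I$ surjects onto the space of quadratic forms on this kernel.
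\end{proof}

It follows that one explicit cutoff serves all critical points of defect at most $p$.

\begin{lemma}\label{lem:cutoff}
Suppose that $\kappa(f)\le p$. For all sufficiently small $\rho$ and all $a$ with $\norm a\le\rho/2$, the function
\begin{equation}\label{eq:cutoff}
q_{a,\rho}(x)=2\rho^{p+3}\Bigl(1-\max\bigl\{0,\ 2\rho^{-2}\norm{x-a}^2-1\bigr\}^2\Bigr)
\end{equation}
is a $\rho^{p+3}$-cutoff for $\{0\}$, with $K=\Ball_\rho(a)$.
\end{lemma}

\begin{proof}
Write $q=q_{a,\rho}$ and $\eta=\rho^{p+3}$. By Lemma \ref{lem:basic}(i), the origin is the only critical point in $K$. The function $q$ equals $2\eta$ on $\Ball_{\rho/\sqrt2}(a)$, which contains $\Ball_{\rho/5}(0)$. On the rest of $K$ we have $\norm{\nabla q}\le16\rho^{p+2}$ and $\norm{\nabla f}\ge\rho^{p+1}/C$. For small $\rho$ this proves (Q1), and also shows that $q=2\eta$ on $K_\eta$. By Lemma \ref{lem:basic}(iii) we have $\abs{f-f(0)}\le C\rho\eta$ on $K_\eta$, which proves (Q2).
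\end{proof}

\subsection{Tangents to Families of Germs}

Let $V_p$ be the space of polynomials in $\mm^2$ of degree at most $p+2$. We use basic semi-algebraic geometry freely \cite{bcr}, and recall that a \emph{Nash} map is one which is both analytic and semi-algebraic. By the Tarski--Seidenberg theorem, the set of pairs $(f,g)\in V_p\times V_p$ with $g\in I(f)$ is semi-algebraic.

We also need Puiseux's theorem with parameters \cite{pawlucki}, in the following form. Let $T$ be an open interval, and let $x:T\times(0,1)\to\R^m$ be bounded and semi-algebraic. Then there are an open subinterval $T'$, an integer $k\ge1$ and a number $\delta>0$ such that $(t,s)\mapsto x(t,s^k)$ extends analytically from $T'\times(0,\delta)$ to $T'\times(-\delta,\delta)$.

\begin{lemma}\label{lem:bertini}
Let $t\mapsto f_t$ be a Nash map from an open interval to $V_p$, with derivative $\dot f_t$. Then $\dot f_t\in I(f_t)$ for all but finitely many $t$.
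\end{lemma}

\begin{proof}
The exceptional set is semi-algebraic, so if it is infinite then it contains an open interval $T$. By semi-algebraic choice there is a semi-algebraic map $x=x(t,\epsilon)$ on $T\times(0,1)$ with
\begin{equation}\label{eq:bad}
\norm x<\epsilon\qquad\text{and}\qquad\norm x\norm{\nabla_xf_t}<\epsilon\,\lvert\dot f_t(x)\rvert.
\end{equation}
Let $\gamma(t,s)=x(t,s^k)$ be as in Puiseux's theorem, and put $G(t,s)=f_t(\gamma(t,s))$. Both maps are analytic and vanish along $s=0$.

An analytic map $u(t,s)$ which vanishes along $s=0$ is either zero or of the form $a(t)s^l+O(s^{l+1})$, with $l\ge1$ and $a\not\equiv0$. Hence, for $t$ outside a discrete set,
\[
\partial_tu=O(\norm{s\,\partial_su})\qquad\text{and}\qquad s\,\partial_su=O(\norm u)\qquad\text{as }s\to0 .
\]
Fix a value of $t$ at which this holds for both $\gamma$ and $G$. The chain rule gives
\[
\dot f_t(\gamma)=\partial_tG-\ip{\nabla_\gamma f_t}{\partial_t\gamma}\qquad\text{and}\qquad s\,\partial_sG=\ip{\nabla_\gamma f_t}{s\,\partial_s\gamma}.
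\]
The second identity shows that $s\,\partial_sG$, and therefore $\partial_tG$, is $O(\norm\gamma\norm{\nabla_\gamma f_t})$. The first then gives the same bound for $\dot f_t(\gamma)$. This contradicts \eqref{eq:bad} when $\epsilon=s^k$ is small.
\end{proof}

\subsection{Bounding the Defect in Generic Families}

By Lemma \ref{lem:bertini}, a family of germs of large defect has few directions in which to move.

\begin{proposition}\label{prop:codim}
The set $Z_p=\{f\in V_p:\kappa(f)>p\}$ is semi-algebraic, and has codimension at least $p+1$ in $V_p$.
\end{proposition}

\begin{proof}
The space $V_p/(V_p\cap I(f))$ embeds in $\mm^2/I(f)$ and surjects onto $\mm^2/(I(f)+\mm^{p+3})$. So by Lemma \ref{lem:basic}, we have $f\in Z_p$ exactly when $V_p\cap I(f)$ has codimension at least $p+1$ in $V_p$. This is a semi-algebraic condition.

Let $k=\dim Z_p$, and choose a Nash embedding $t\mapsto f_t$ of $(0,1)^k$ with image in $Z_p$. For each $i$, the set where $\partial f_t/\partial t_i\notin I(f_t)$ is semi-algebraic. By Lemma \ref{lem:bertini} it meets every line parallel to the $i$-th axis in finitely many points, so it has measure zero. Hence there is a $t$ at which all $k$ partial derivatives lie in $V_p\cap I(f_t)$. They are linearly independent, and so $k\le\dim V_p-(p+1)$.
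\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:generic}]
Let $k\ge1$. By Lemma \ref{lem:basic}(ii), whether a point is critical with defect at least $k$ depends only on the $(k+1)$-jet there. By Proposition \ref{prop:codim}, the jets with this property form, over each chart, a finite union of submanifolds of codimension at least $m+k$.

Suppose that the defects of some $F_t$ add up to more than $p$. Then there are distinct critical points $z_1,\dots,z_s$ and integers $1\le k_i\le\kappa(F_t,z_i)$ with $\sum k_i=p+1$. Consider the multijet of $F$ of order $p+2$ at $(t,z_1),\dots,(t,z_s)$. Equality of the $s$ parameter values imposes $(s-1)p$ conditions, which are independent of those on the derivatives. So this multijet lies in a countable union of submanifolds, independent of $F$, of codimension at least
\[
(s-1)p+\sum_{i=1}^s(m+k_i)=s(m+p)+1 .
\]
This exceeds the dimension of $(\Theta\times M)^s$. By the multijet transversality theorem \cite[Theorem II.4.13]{gg}, the multijets of a residual set of $F$ avoid all these submanifolds, for each of the finitely many choices of $s$ and $(k_i)$.
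\end{proof}

\section{Inference of Index Pairs from Adaptive Samples}\label{sec:inference}

By Theorem \ref{thm:pair}, it remains to find a surrogate. The difficulty is that the accuracy demanded by \eqref{eq:surrogate} depends on the unknown function. The ideal $I(f)$ is unknown too, and it varies discontinuously with $f$. Our procedures never try to compute it; it appears only in their analysis.

\subsection{Disputed Points}

Fix a collection of $C^1$ functions on $\Omega$, which we call \emph{models}. Suppose that evaluations at $x_1,\dots,x_n$ have returned $y_1,\dots,y_n$, and that margins $\nu_1,\dots,\nu_n\ge0$ have been assigned to them. A model $h$ \emph{fits} if $\norm{\jet h(x_i)-y_i}\le\nu_i$ for all $i$.

\begin{definition}\label{def:disputed}
A point $x$ is {\bf $\eta$-disputed} if there are fitting models $h$ and $h'$ with
\[
\norm{\jet h(x)-\jet h'(x)}>\tfrac18\bigl(\norm{\nabla_xh'}+\eta\bigr).
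\]
A {\bf round} with data $(q,\eta,\nu)$ consists of the following. If $K=\{q\ge0\}$ contains an $\eta$-disputed point, evaluate $f$ at any such point and assign the margin $\nu$ to the result. Otherwise choose any fitting model $h$, return the pair \eqref{eq:pair}, and halt.
\end{definition}

\begin{lemma}\label{lem:dichotomy}
Suppose that some fitting model $f_*$ satisfies $\norm{\jet f-\jet f_*}\le\eta/9$ on $K$.
\begin{enumerate}[label={\textup{(\roman*)}}]
\item If $K$ has no $\eta$-disputed point, then every fitting model is an $\eta$-surrogate for $f$ on $K$.
\item If $x$ is $\eta$-disputed, then there are a fitting model $h$ and a unit vector $e$ such that the function $g=17\ip{e}{\jet h-\jet f_*}$ satisfies
\[
g(x)\ge\norm{\nabla_xf_*}+\eta\qquad\text{and}\qquad\abs{g(x_i)}\le34\nu_i\quad\text{for all }i.
\]
\end{enumerate}
\end{lemma}

We call $g$ a \emph{witness} for $x$. In (ii), gradients are regarded as vectors in the chart or in an ambient Euclidean space.

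\begin{proof}
For (i), compare a fitting model $h$ with $h'=f_*$. On $K$ we obtain
\[
\norm{\jet h-\jet f}\le\tfrac18\bigl(\norm{\nabla f}+\tfrac\eta9+\eta\bigr)+\tfrac\eta9\le\tfrac14\bigl(\norm{\nabla f}+\eta\bigr).
\]
For (ii), take $h$ and $h'$ as in Definition \ref{def:disputed}. Let $\Delta$ be the larger of the distances from $\jet f_*(x)$ to $\jet h(x)$ and to $\jet h'(x)$. Then $2\Delta>\frac18(\norm{\nabla_xf_*}-\Delta+\eta)$, that is, $17\Delta>\norm{\nabla_xf_*}+\eta$. Use the model which attains $\Delta$, and let $e$ point along the corresponding difference. The bound at $x_i$ holds because this model and $f_*$ both fit.
\end{proof}

In the next two subsections we assume that $\kappa:=\kappa(f)\le p$, and put $B=\lceil\log(1/\rho)\rceil$. Let $\cP$ be the space of polynomials of degree at most $p+4$, with the inner product for which the monomials are orthonormal. Let $f_*\in\cP$ be the Taylor polynomial of $f$ at $0$, and put $I_\cP=I(f)\cap\cP$. By Lemma \ref{lem:basic}(i), the codimension of $I_\cP$ in $\cP$ is $m+1+\kappa$. Taylor's theorem, and Lemma \ref{lem:basic}(ii) applied with a basis of $I_\cP$, give a neighbourhood of $0$ on which
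\begin{align}
\norm{\jet f(x)-\jet f_*(x)}&\le C\norm x^{p+4},\label{eq:taylor}\\
\abs{v(x)}&\le C\norm v\norm x\norm{\nabla_xf_*}\qquad\text{for all }v\in I_\cP.\label{eq:dominated}
\end{align}

\subsection{One Evaluation per Parameter}

Suppose that the critical point and its value are known, and normalise $f(0)=0$. The models are the polynomials in $\cP\cap\mm^2$ of norm at most $B$. We start very close to the critical point and move outwards after every evaluation. Define radii $\rho_1<\dots<\rho_{m+p+1}$ by
\[
\rho_{m+p+1}=\rho\qquad\text{and}\qquad\rho_j=\rho_{j+1}^{\,2p+9}.
\]
For $1\le j\le m+p+1$, the $j$-th round uses the cutoff $q_{0,\rho_j}$, the tolerance $\eta_j=\rho_j^{p+3}$ and the margin $\nu_j=B\rho_j^{p+4}$.

\begin{theorem}\label{thm:linear}
Suppose that $\kappa(f)\le p$. For all sufficiently small $\rho$, this procedure halts after at most $m+\kappa(f)$ evaluations and returns a semi-algebraic index pair for $\{0\}$. This remains true if the $j$-th evaluation carries an error of norm at most $\rho_j^{p+4}$.
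\end{theorem}

\begin{proof}
For small $\rho$ the polynomial $f_*$ is a model, and by \eqref{eq:taylor} it satisfies the hypothesis of Lemma \ref{lem:dichotomy} in every round. So if the procedure halts, its output is an index pair by Lemma \ref{lem:dichotomy}(i), Lemma \ref{lem:cutoff} and Theorem \ref{thm:pair}.

Let $n=m+\kappa+1$, and suppose that the first $n$ rounds all find disputed points $x_1,\dots,x_n$. Put $w_j=\norm{\nabla_{x_j}f_*}+\eta_j$. The witnesses $g_j$ lie in $\cP\cap\mm$ and have norm at most $CB$. They satisfy
\begin{equation}\label{eq:triangular}
\frac{g_j(x_j)}{w_j}\ge1,\qquad
\frac{\abs{g_j(x_i)}}{w_i}\le34B\rho_i\quad(i<j),\qquad
\frac{\abs{g_j(x_i)}}{w_i}\le\frac{CB}{\eta_i}\quad(i>j).
\end{equation}

The orthogonal complement $U$ of $I_\cP$ in $\cP\cap\mm$ has dimension $n-1$. So there are real numbers $a_1,\dots,a_n$, not all zero, such that $\sum_ia_iu(x_i)/w_i=0$ for every $u\in U$. Splitting $g_j$ into its components in $U$ and $I_\cP$, and applying \eqref{eq:dominated} to the latter, we find
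\[
\Bigl\lvert\sum_ia_i\frac{g_j(x_i)}{w_i}\Bigr\rvert\le CB\sum_i\abs{a_i}\rho_i .
\]
Isolating the term $i=j$ on the left and using \eqref{eq:triangular} gives, for every $j$,
\begin{equation}\label{eq:key}
\abs{a_j}\le CB\Bigl(\sum_{i\le j}\abs{a_i}\rho_i+\sum_{i>j}\frac{\abs{a_i}}{\eta_i}\Bigr).
\end{equation}

Now choose $j$ to maximise $\abs{a_j}\rho_j^{1/2}$, so that $a_j\ne0$. For $i\le j$ we have $\abs{a_i}\rho_i\le\abs{a_j}(\rho_i\rho_j)^{1/2}\le\rho\abs{a_j}$. For $i>j$ we have $\rho_j\le\rho_i^{2p+9}$, and so
\[
\frac{\abs{a_i}}{\eta_i}\le\abs{a_j}\,\rho_j^{1/2}\rho_i^{-p-7/2}\le\abs{a_j}\,\rho_i\le\rho\abs{a_j}.
\]
Thus \eqref{eq:key} gives $1\le CnB\rho$, which is false for small $\rho$. The procedure therefore halts in one of the first $n$ rounds, having made at most $n-1$ evaluations.
\end{proof}

\begin{remark}
Each round is a semi-algebraic problem in the data, and can be carried out by quantifier elimination. If only values of $f$ are available, then forward differences with step $\rho_j^{p+5}$ are accurate enough, so $(m+1)(m+p)$ values suffice.
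\end{remark}

\subsection{Noisy Evaluations at a Single Scale}

Now suppose that we know only a point $a$ within distance $\rho/2$ of the critical point. The models are the elements of $\cP$ whose coefficient vectors, in powers of $x-a$, have norm at most $B$. Every round uses the cutoff $q_{a,\rho}$, the tolerance $\eta=\rho^{p+3}$ and the margin $\nu=B\rho^{p+4}$.

\begin{theorem}\label{thm:noisy}
Suppose that $\kappa(f)\le p$, and that each evaluation carries an arbitrary error of norm at most $\rho^{p+4}$. For all sufficiently small $\rho$ and all $a\in\Ball_{\rho/2}(0)$, this procedure halts after fewer than $m+2(p+2)^2$ evaluations and returns a semi-algebraic index pair for $\{0\}$.
\end{theorem}

\begin{proof}
The coefficient norms in powers of $x$ and of $x-a$ are uniformly equivalent for $\norm a\le1$. So for small $\rho$ the polynomial $f_*$ is a fitting model, and any output is correct as before.

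Let $n=m+2(p+2)^2$, and suppose that evaluations are made at $x_1,\dots,x_n$. Define $\psi_i\in\cP$ by
\[
\ip{g}{\psi_i}=\frac{g(x_i)}{\norm{\nabla_{x_i}f_*}+\eta}\qquad\text{for all }g\in\cP,
\]
and put $A=\mathrm{Id}+\rho^{-2}\sum_i\psi_i\psi_i^{\mathsf T}$. The witnesses satisfy $\norm{g_j}\le CB$ and $\ip{g_j}{\psi_j}\ge1$, while $\abs{\ip{g_j}{\psi_i}}\le34B\rho$ for $i<j$. Lemma \ref{lem:det} with $\lambda=\rho^2$ gives
\begin{equation}\label{eq:detlow}
\det A\ge(CB\rho)^{-2n}.
\end{equation}

For an upper bound, let $J\supset I_\cP$ be the space of polynomials in $\cP$ which are $O(\norm{\nabla f_*})$ at $0$. It contains the partial derivatives of $f_*$. Modulo $\mm^2$ these span a space of dimension $m-c$, where $c\le p$ is the corank from Lemma \ref{lem:basic}(iv). Since $I_\cP\subset\mm^2$, we get
\[
\codim J\le(m+1+\kappa)-(m-c)\le2p+1 .
\]
Take an orthonormal basis of $\cP$ adapted to the flag $I_\cP\subset J\subset\cP$. For a basis vector $e$, the number $\abs{\ip{e}{\psi_i}}$ is at most $C\rho$ if $e\in I_\cP$, at most $C$ if $e\in J$, and at most $C\rho^{-p-3}$ in any case. The corresponding diagonal entries of $A$ are at most $C$, $C\rho^{-2}$ and $C\rho^{-2(p+4)}$. Hadamard's inequality gives $\det A\le C\rho^{-2E}$, where
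\[
E=\codim I_\cP+(p+3)\codim J\le m+p+1+(p+3)(2p+1)=n-4 .
\]
Since $B$ grows only logarithmically, this contradicts \eqref{eq:detlow} for small $\rho$.
\end{proof}

\begin{remark}
Suppose instead that each coordinate of each evaluation has independent Gaussian noise of variance $\sigma^2$. At every chosen point, average at least
\[
2\sigma^2(m+1)\rho^{-2p-8}\log\bigl(2n(m+1)/\delta\bigr)
\]
repeated measurements, where $n=m+2(p+2)^2$. By the Gaussian tail bound and a union bound, the conclusion of Theorem \ref{thm:noisy} then holds with probability at least $1-\delta$, each average counting as one evaluation.
\end{remark}

\subsection{Arbitrary Isolated Critical Sets}

Here we take up the setting of \cite{yn}: the manifold $M$ is a closed submanifold of $\R^d$, and $S$ is any isolated critical set. An $\eta$-cutoff $q$ is assumed to be known, much as the auxiliary data are in \cite{yn}.

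Let $\phi:\R^d\to\cH$ be a $C^2$ map to a Hilbert space with $\norm\phi,\norm{D\phi},\norm{D^2\phi}\le1$, and fix $B>0$. The models are the $C^1$ functions $h$ such that $\jet h=T\phi$ on $K$ for some linear map $T:\cH\to\R^{1+d}$ of norm at most $B$. Evaluations are exact, and every round uses the data $(q,\eta,0)$. For a compact set $W$, let $\cov_W(r)$ be the least number of closed balls of radius $r$ needed to cover it.

\begin{theorem}\label{thm:sets}
Suppose that $f$ is a model, and put $\epsilon=1/(102B)$. Let $W\subset\R^d$ be compact, let $\Lambda>0$, and put $\delta=\epsilon/(2\Lambda)$. Assume that
\begin{equation}\label{eq:valley}
\dist(x,W)\le\min\{\delta,\ \Lambda\norm{\nabla_xf}\}\qquad\text{for all }x\in K .
\end{equation}
Then the procedure returns an index pair for $S$ after at most
\[
4\bigl(\cov_W(\epsilon\eta)+d\cdot\cov_W(\delta)\bigr)\log\Bigl(1+\frac1{\epsilon\eta}\Bigr)
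\]
evaluations. The procedure does not use $W$ or $\Lambda$.
\end{theorem}

\begin{proof}
Any output is correct by Lemma \ref{lem:dichotomy}(i) with $f_*=f$, and Theorem \ref{thm:pair}. Let $L\subset\cH$ be spanned by the values of $\phi$ at the centres of a minimal $\epsilon\eta$-cover of $W$, together with the images of $D\phi$ at the centres of a minimal $\delta$-cover. Then $\dim L\le\ell:=\cov_W(\epsilon\eta)+d\cdot\cov_W(\delta)$. For $x\in K$ put $r=\dist(x,W)$. Expanding $\phi$ at a nearest point of $W$ and using \eqref{eq:valley} gives
\[
\dist(\phi(x),L)\le\epsilon\eta+\delta r+r^2/2\le\epsilon\eta+2\delta r\le\epsilon\bigl(\norm{\nabla_xf}+\eta\bigr).
\]

Suppose that evaluations are made at $x_1,\dots,x_n$, and put $\psi_i=\phi(x_i)/(\norm{\nabla_{x_i}f}+\eta)$. Then $\norm{\psi_i}\le1/\eta$ and $\dist(\psi_i,L)\le\epsilon$. Each witness has the form $\ip{g_j}{\phi(\cdot)}$ with $\norm{g_j}\le34B=1/(3\epsilon)$. We work in the span of $L$, the $\psi_i$ and the $g_j$. Lemma \ref{lem:det} with $\tau=0$ and $\lambda=3\epsilon^2$ shows that $\mathrm{Id}+\lambda^{-1}\sum\psi_i\psi_i^{\mathsf T}$ has determinant at least $4^n$.

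In an orthonormal basis adapted to $L$, the diagonal entries of $\lambda^{-1}\sum\psi_i\psi_i^{\mathsf T}$ add up to at most $n/(\lambda\eta^2)$ on $L$, and to at most $n/3$ on $L^\perp$. Hadamard's inequality, the inequality of arithmetic and geometric means, and the bound $1+\alpha\beta\le e^\alpha(1+\beta)$ with $\alpha=n/(2\ell)$ now give
\[
4^n\le\Bigl(1+\frac n{\ell\lambda\eta^2}\Bigr)^\ell e^{n/3}\le\Bigl(1+\frac2{3\epsilon^2\eta^2}\Bigr)^\ell e^{5n/6}.
\]
Since $\log4-5/6>1/2$, the stated bound follows.
\end{proof}

\begin{remark}
The hypotheses can be met for every $f$ and $S$, with $W$ a finite union of discs whose dimension is the largest corank $c$ of the Hessian on $S$. Take $\cH$ to be the Sobolev space $H^s(\R^d)$ with $s>d/2+2$, and let $\phi(x)$ represent a small multiple of evaluation at $x$. Then $f$ is a model for some $B$ independent of $K$. Near each point of $S$, choose $m-c$ partial derivatives of $f$ with independent differentials. Their common zero set is a $c$-dimensional disc containing the nearby points of $S$, and the distance to it is $O(\norm{\nabla f})$. Finitely many such discs give $W$ and $\Lambda$, and \eqref{eq:valley} holds once $K$ is close enough to $S$. We have no bound on $B$ in terms of the dimension.
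\end{remark}

\section{Lower Bounds}\label{sec:lower}

Let $\mathcal G_p$ be the class of smooth functions on $\R^m$ with $\jet f(0)=0$ and $\kappa(f)\le p$. A \emph{strategy} with budget $n$ makes $n$ exact evaluations and then guesses $\Con_\bullet(\{0\})$. Each point, and the final guess, may depend measurably on the earlier answers and on a random seed. The strategy is \emph{passive} if the points depend on the seed alone.

A sequence of strategies with budget $n$ is {\bf consistent} if, for every $f\in\mathcal G_p$, the probability of a correct guess tends to $1$. No uniformity in $f$ is required. Theorem \ref{thm:linear}, with $\rho\to0$ and with all choices made semi-algebraically, gives a consistent sequence with budget $m+p$.

\begin{theorem}\label{thm:lower}
The budget $n$ of a consistent sequence satisfies:
\begin{enumerate}[label={\textup{(\roman*)}}]
\item $n\ge m$;
\item $n\ge p/8$, and hence $n\ge(m+p)/9$, if $p\le m^3/3$;
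\item $n\ge\binom{m+k-1}{k}$ with $k=\lfloor p/2\rfloor+1$, if the strategies are passive.
\end{enumerate}
\end{theorem}

In each case we construct a random polynomial which almost surely lies in $\mathcal G_p$. We then show that every strategy with a smaller budget errs on it with probability bounded away from zero, uniformly over strategies. This contradicts consistency, by dominated convergence. We may condition on the seed, so strategies will be deterministic. By Lemma \ref{lem:min}, it suffices to show that they cannot decide whether $0$ is a local minimum.

\subsection{Adaptive Strategies}

Write points of $\R^m$ as $(x,y)\in\R^c\times\R^{m-c}$. Let $V$ be the space of forms of degree $2k$ in $x$, with a fixed inner product. Consider $f=Q(x)+\norm y^2$, where $Q$ is a standard Gaussian vector in $V$. Almost surely $\nabla Q$ vanishes only at the origin, and then $\norm{\nabla f}$ is comparable to $\norm x^{2k-1}+\norm y$. So $\mm^2/I(f)$ is spanned by the monomials in $x$ of degrees $2,\dots,2k-1$.

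\begin{lemma}\label{lem:gauss}
Suppose that for any $n$ points $x_i\in\R^c$ there is a nonzero $w\in V$ with $\jet w(x_i)=0$ for all $i$. Then every strategy with budget $n$ errs on $f$ with probability at least a positive constant depending only on $V$.
\end{lemma}

\begin{proof}
Each answer imposes affine conditions on $Q$, whose linear parts are determined by the earlier answers. By induction, the conditional law of $Q$ given all the answers has density proportional to $e^{-\norm Q^2/2}$ on the affine space $A$ of forms which give those answers. By hypothesis $\dim A\ge1$.

Choose $r>0$ so that all forms within $2r$ of $Q_0=\norm x^{2k}$ are positive definite. With probability at least $\mathbb P(\norm{Q-Q_0}<r)$, the space $A$ contains some $Q_1$ within $r$ of $Q_0$. Let $w$ be a unit vector parallel to $A$. After a change of sign, $w$ exceeds a fixed positive constant somewhere on the unit sphere. So there is an $R$, depending only on $V$, such that every form within $r$ of $Q_1-Rw$ takes a negative value.

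The balls of radius $r$ in $A$ about $Q_1$ and $Q_1-Rw$ lie within a bounded distance of the origin of $V$. Hence both have conditional probability bounded below. On the first ball $f$ has a local minimum at $0$, and on the second it does not, but the guess is the same on both.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}(i) and (ii)]
For (i) take $k=1$ and $c=m$, so that $\kappa(f)=0$ almost surely. If $n<m$, the square of a linear form vanishing at all the points serves as $w$ in Lemma \ref{lem:gauss}.

For (ii) we may assume that $p\ge8$, so $m\ge3$. Take $k=2$, and let $c\le m$ be the largest integer with $\binom{c+3}3-c-1\le p$. Then $c\ge2$, and $f\in\mathcal G_p$ almost surely. By Euler's identity, $\jet w(x_i)=0$ amounts to at most $c$ linear conditions on $w$. Lemma \ref{lem:gauss} therefore forces $nc\ge\dim V=\binom{c+3}4$, that is, $n\ge\frac14\binom{c+3}3$. If $c<m$, then maximality gives $p<\binom{c+4}3\le2\binom{c+3}3$. If $c=m$, then $p\le m^3/3\le2\binom{c+3}3$. In both cases $n\ge p/8$, and together with (i) this gives $9n\ge m+p$.
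\end{proof}

\subsection{Passive Strategies}

\begin{proof}[Proof of Theorem \ref{thm:lower}(iii)]
By (i) we may assume that $k\ge2$. Let $u$ be uniformly distributed on the unit sphere of $\R^m$, and let $G$ be an independent standard Gaussian form of degree $2k$ on $\R^m$. Put
\[
f(x)=\norm x^2-\ip ux^2+G(x).
\]
Almost surely $G(u)\ne0$. Writing $x=tu+y$ with $y\perp u$, we have
\begin{gather*}
f=\norm y^2+G(u)t^{2k}+O\bigl(\norm y\norm x^{2k-1}\bigr),\\
\nabla_yf=2y+O\bigl(\norm x^{2k-1}\bigr),\qquad
\partial_tf=2k\,G(u)t^{2k-1}+O\bigl(\norm y\norm x^{2k-2}\bigr),
\end{gather*}
where $\nabla_y$ here denotes the gradient in the $y$ variables. So $\norm{\nabla f}$ is comparable to $\norm y+\abs t^{2k-1}$ near $0$, and $\kappa(f)=2k-2\le p$. Moreover, $0$ is a local minimum exactly when $G(u)>0$.

Suppose that $n<\binom{m+k-1}k$. Then some nonzero form $b$ of degree $k$ vanishes at all the sample points. Normalise it so that $w=b^2$ is a unit vector, and note that $\jet w$ vanishes at these points too. Write $G=G'+\xi w$ with $G'\perp w$. The answers depend only on $u$ and $G'$, and the standard normal variable $\xi$ is independent of both.

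Unit forms of degree $2k$ are uniformly Lipschitz on the sphere, and their supremum norms are bounded below. So there is a $\delta>0$, depending only on $m$ and $k$, such that the event
\[
w(u)\ge\delta\qquad\text{and}\qquad\norm{G'}\le1
\]
has probability at least $\delta$. On this event $G'(u)$ is bounded, so each sign of $G(u)=G'(u)+\xi w(u)$ has conditional probability bounded below, given $u$ and $G'$. The probability of error is therefore bounded below as well.
\end{proof}

\section{Technical Lemmas}\label{sec:tech}

\begin{lemma}\label{lem:det}
Let $\psi_1,\dots,\psi_n$ and $g_1,\dots,g_n$ lie in a finite-dimensional inner product space. Suppose that $\norm{g_j}\le G$ and $\ip{g_j}{\psi_j}\ge1$ for all $j$, and that $\abs{\ip{g_j}{\psi_i}}\le\tau$ for $i<j$. Then for every $\lambda>0$,
\[
\det\Bigl(\mathrm{Id}+\lambda^{-1}\sum_{i=1}^n\psi_i\psi_i^{\mathsf T}\Bigr)\ge\Bigl(1+\frac1{\lambda G^2+n\tau^2}\Bigr)^n .
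\]
\end{lemma}

\begin{proof}
Put $A_j=\lambda\,\mathrm{Id}+\sum_{i\le j}\psi_i\psi_i^{\mathsf T}$, so that $\det A_j/\det A_{j-1}=1+\langle\psi_j,A_{j-1}^{-1}\psi_j\rangle$. By the Cauchy--Schwarz inequality,
\[
1\le\ip{g_j}{\psi_j}^2\le\langle g_j,A_{j-1}g_j\rangle\,\langle\psi_j,A_{j-1}^{-1}\psi_j\rangle\le(\lambda G^2+n\tau^2)\,\langle\psi_j,A_{j-1}^{-1}\psi_j\rangle .
\]
Multiplying the resulting bounds over $j$ proves the claim.
\end{proof}

Our last lemma is classical.

\begin{lemma}\label{lem:min}
Let $0$ be a critical point of finite defect of a polynomial $f$. Then $\Con_0(\{0\})\ne0$ if and only if $0$ is a local minimum.
\end{lemma}

\begin{proof}
A local minimum which is an isolated critical point is strict. So the intersection of a small ball with a sublevel set slightly above $f(0)$, together with the empty set, is an index pair. This gives $\Con_0\ne0$.

Conversely, take the semi-algebraic index pair \eqref{eq:pair} with $h=f$ and the cutoff \eqref{eq:cutoff}. If $\HG_0(\cN,\cN_-)\ne0$, then some path component of $\cN$ misses $\cN_-$. By (IP3), the orbits starting in this component never leave $\cN$, so they converge to $0$. Since $0$ is interior to $\cN$, the component contains a neighbourhood of $0$. As $f$ does not increase along orbits, we have $f\ge f(0)$ on that neighbourhood.
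\end{proof}

\end{document}
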